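\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Decomposition by Partial Linearization:\\ A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct proof of the theorem of Scutari, Facchinei, Song, Palomar, and Pang that their (inexact) Jacobi best-response algorithm converges to stationary solutions of nonconvex sum-utility problems. It rests on two observations: i) the errors can be absorbed by following the running average of the \emph{exact} best responses; and ii) along this average, the growth of the \emph{squared} projected-gradient residual is bounded by a series that the descent inequality makes summable. The proof needs no continuity of the best-response map, no bound on the gradient, and no level-crossing argument. It treats constant and diminishing step-sizes together and extends in a few lines to Gauss-Seidel updates. The printed statements need three small corrections, each justified here by a one-dimensional counterexample.
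\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} multiuser systems are designed by minimizing a nonconvex sum of costs over a product of convex sets, one set per user. Scutari, Facchinei, Song, Palomar, and Pang \cite{SFSPP} proposed a parallel method for this task. Each user keeps some terms that are convex in its own variables, linearizes the others, and moves part of the way toward a (possibly inexact) minimizer of the resulting model. Their main result \cite[Ths.~3 and 4]{SFSPP} says that the limit points are stationary, under either a constant or a diminishing step-size rule. The method is a standard form of Successive Convex Approximation (SCA); the cost approximation algorithms of Patriksson \cite{Pat} are earlier relatives.

The proof in \cite{SFSPP} has three stages. The best-response map is first shown to be Lipschitz continuous. A descent inequality and a Robbins--Siegmund lemma then show that a stationarity measure has lower limit zero. The last and longest stage turns this lower limit into a limit by contradiction, estimating the step-size spent on each crossing between two levels $\delta$ and $2\delta$. This crossing argument is familiar from gradient methods \cite{BT}, and it is used again for SCA in \cite{RHLP}. It was shortened for stochastic gradients in \cite{Ora} and placed inside an abstract theorem in \cite{LM}. A recent proof for exact SCA on a compact set \cite[Th.~2]{VSK} still combines continuity of the best response with a step-size estimate over repeated visits.

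The proof given here: \emph{i)} omits the first stage, because best responses at different points are never compared; \emph{ii)} reduces the second to a telescoping sum in which no error is multiplied by a gradient; and \emph{iii)} replaces the third by squaring one inequality. The only facts taken from elsewhere are the minimum principle, the descent lemma, and the basic properties of projections. The two main devices adapt ideas from the analysis of stochastic gradient methods \cite{Mania,Bottou}, as explained in Sec.~\ref{sec:ext}.

Sec.~\ref{sec:prob} states the problem, and Sec.~\ref{sec:dec} the decomposition and the estimate we need about it. Sec.~\ref{sec:alg} gives the convergence theorems and compares them with the printed ones. Extensions and related works are in Sec.~\ref{sec:ext}, and Sec.~\ref{sec:con} concludes. The whole proof of the main theorem is in Appendices A and B.

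\section{Problem Formulation}\label{sec:prob}

User $i\in\{1,\ldots,I\}$ controls $\bx_i\in\cK_i\subseteq\mathbb{R}^{n_i}$. We write $\bx=(\bx_i,\bx_{-i})$, $\cK\triangleq\prod_i\cK_i$, and $\nabla_i$ for the gradient in the $i$-th block. The problem is
\begin{equation}\label{eq:prob}
\underset{\bx\in\cK}{\mbox{minimize}}\quad U(\bx)\triangleq\sum_{j=1}^{I_f}f_j(\bx).
\end{equation}

\noindent\textbf{Assumptions.} As in \cite{SFSPP}:

\noindent A1) the sets $\cK_i$ are closed and convex;

\noindent A2) the functions $f_j$ are of class $C^1$ on $\cK$;

\noindent A3) $\nabla f_j$ is $L_j$-Lipschitz on $\cK$, and $L\triangleq\sum_jL_j$;

\noindent A4) $\{\bx\in\cK:U(\bx)\le U(\bx^0)\}$ is compact for some $\bx^0\in\cK$.\smallskip

By A4, $U$ is bounded below on $\cK$. By A1--A3, the descent lemma \cite{Bert} holds: for all $\bv,\by\in\cK$,
\begin{equation}\label{eq:DL}
U(\bv)\le U(\by)+\nabla U(\by)^T(\bv-\by)+\tfrac L2\|\bv-\by\|^2 .
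\end{equation}

A point $\bx\in\cK$ is \emph{stationary} if $\nabla U(\bx)^T(\bv-\bx)\ge0$ for all $\bv\in\cK$. The Euclidean projection $P$ onto $\cK$ is nonexpansive, and for $\bu\in\cK$ and any vector $\mathbf g$ it satisfies \cite{Bert}
\begin{equation}\label{eq:proj}
\bu=P(\bu-\mathbf g)\iff \mathbf g^T(\bv-\bu)\ge0\quad\forall\bv\in\cK .
\end{equation}
Hence the residual
\[
R(\bx)\triangleq\|\bx-P(\bx-\nabla U(\bx))\|
\]
is $(L+2)$-Lipschitz on $\cK$, and its zeros are the stationary points.

\section{The Decomposition Technique}\label{sec:dec}

\subsection{Partial linearization}

Let $\cC_i$ be a (possibly empty) set of indices $j$ such that $f_j(\bullet,\bx_{-i})$ is convex on $\cK_i$ for every $\bx\in\cK$. The model of user $i$ at $\bx\in\cK$ is
\begin{align*}
\ft_i(\bv_i;\bx)\triangleq{}&\sum_{j\in\cC_i}f_j(\bv_i,\bx_{-i})+\sum_{j\notin\cC_i}\nabla_if_j(\bx)^T(\bv_i-\bx_i)\\
&+\frac{\tau_i}{2}(\bv_i-\bx_i)^T\bH_i(\bx)(\bv_i-\bx_i),
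\end{align*}
where $\tau_i\ge0$ and $\bH_i(\bx)$ is symmetric and uniformly positive definite. As in \cite{SFSPP}, these parameters are chosen so that the models are strongly convex with a common constant $c>0$ (called $c_{\boldsymbol\tau}$ there):
\begin{equation}\label{eq:sc}
(\bu_i-\bv_i)^T\big(\nabla\ft_i(\bu_i;\bx)-\nabla\ft_i(\bv_i;\bx)\big)\ge c\|\bu_i-\bv_i\|^2
\end{equation}
for all $\bu,\bv,\bx\in\cK$. The \emph{best response} $\xh_i(\bx)$ is the unique minimizer of $\ft_i(\bullet;\bx)$ on $\cK_i$, and $\xh(\bx)\triangleq(\xh_i(\bx))_{i=1}^I$.

We also make explicit a condition that \cite{SFSPP} uses tacitly:\smallskip

\noindent A5) for some $h<\infty$, all $i$, and all $\bv,\bx\in\cK$,
\[
\|\tau_i\bH_i(\bx)(\bv_i-\bx_i)\|\le h\|\bv_i-\bx_i\| .
\]
It holds whenever the matrices $\bH_i(\bx)$ are bounded. Sec.~\ref{sec:printed} shows that the proof in \cite{SFSPP} relies on a property implying A5, and that the theorem is false if A5 is simply omitted.

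\subsection{Properties of the best response}

The usual descent property concerns the direction $\xh(\bx)-\bx$ at $\bx$. We look instead at $\xh(\bx)$ from an \emph{arbitrary} feasible point $\by$. For Jacobi schemes, the next result is needed only with $\bp^1=\cdots=\bp^I=\bx$ and $e=\|\bx-\by\|$.

\begin{proposition}\label{prop}
Assume A1--A3, A5, and (\ref{eq:sc}), and set $M\triangleq\sqrt I\,(L+h)$ and $C\triangleq M+L+2$. Let $\by,\bp^1,\ldots,\bp^I\in\cK$ satisfy $\|\bp^i-\by\|\le e$ for all $i$, and let $\bu\triangleq(\xh_i(\bp^i))_{i=1}^I$ and $\bd\triangleq\bu-\by$. Then:

\noindent(a) $\nabla U(\by)^T\bd\le-c\|\bd\|^2+Me\|\bd\|$;

\noindent(b) $R(\by)\le C(\|\bd\|+e)$.
\end{proposition}
\begin{IEEEproof}Given in Appendix A.\end{IEEEproof}

\section{Convergence of the Distributed Algorithms}\label{sec:alg}

\subsection{Exact and inexact Jacobi schemes}

Start from $\bx^0\in\cK$. At iteration $n$, the users find in parallel points $\bz_i^n\in\cK_i$ with $\|\bz_i^n-\xh_i(\bx^n)\|\le\varepsilon_i^n$, and set
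\begin{equation}\label{eq:alg}
\bx^{n+1}=\bx^n+\gamma^n(\bz^n-\bx^n).
\end{equation}
The scheme is \emph{exact} if all $\varepsilon_i^n=0$. The requirement $\bz_i^n\in\cK_i$ serves only to keep $\bx^n$ in $\cK$, where $\xh$ is defined. A run that is stopped at a stationary point needs no analysis, so we consider infinite runs.

\begin{theorem}\label{thm}
Assume A1--A5 and (\ref{eq:sc}). Let $\gamma^n\in(0,1]$,
\begin{equation}\label{eq:steps}
\sum_n\gamma^n=\infty,\qquad L\limsup_n\gamma^n<2c,
\end{equation}
and $\sum_n\gamma^n\varepsilon_i^n<\infty$ for all $i$. Then:

\noindent(a) $R(\bx^n)\to0$, so all limit points of $\{\bx^n\}$ are stationary.

\noindent(b) If $U$ is coercive on $\cK$, then $\{\bx^n\}$ is bounded and so has a limit point. The same is true without coercivity if the scheme is exact, starts at the point $\bx^0$ of A4, and has $L\gamma^n\le2c$ for all $n$.

\noindent(c) If the scheme is exact and no iterate is stationary, then no limit point is a local maximum of $U$ on $\cK$.
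\end{theorem}
\begin{IEEEproof}Given in Appendix B.\end{IEEEproof}

\subsection{Gauss-Seidel schemes}

Here the users act in turn. The update is still (\ref{eq:alg}), but now $\|\bz_i^n-\xh_i(\bp^{n,i})\|\le\varepsilon_i^n$, where
\[
\bp^{n,i}\triangleq(\bx_1^{n+1},\ldots,\bx_{i-1}^{n+1},\bx_i^n,\ldots,\bx_I^n).
\]

\begin{theorem}\label{thm:GS}
Add to the hypotheses of Theorem~\ref{thm} that $(L+2M)\limsup_n\gamma^n<2c$, which holds if $\gamma^n\to0$. Then the Gauss-Seidel iterates satisfy $R(\bx^n)\to0$, and they are bounded if $U$ is coercive on $\cK$.
\end{theorem}
\begin{IEEEproof}Given in Appendix C.\end{IEEEproof}

\subsection{Comparison with the printed statements}\label{sec:printed}

Theorem~\ref{thm} yields the inexact result \cite[Th.~4]{SFSPP}, which assumes coercivity, $\gamma^n\to0$, and $\sum_n(\gamma^n)^2<\infty$; the last condition is not needed. With $\varepsilon_i^n=0$ it yields \cite[Th.~3]{SFSPP}, both for step-sizes bounded away from zero [case (a) there] and for diminishing ones [case (b)]. Theorem~\ref{thm:GS} yields \cite[Th.~5]{SFSPP}.

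We depart from the printed wording in three places, and in each of them that wording is false. In the examples, $I=I_f=1$ and $\cC_1=\emptyset$, so that $\widehat x(x)=P\big(x-U'(x)/(\tau H(x))\big)$, and the scheme is exact.\smallskip

\noindent\emph{Example \#1$-$The weights need an upper bound}: The statements in \cite{SFSPP} bound $\bH_i$ only from below. Take $\cK=[-1,1]$, $U(x)=x$, $\tau=1$, $H(x)=1/x$ for $x>0$, and $H(x)=1$ otherwise. Then $\widehat x(x)=0$ for $x>0$. From $x^0=1$, with $\gamma^n=1/2$ or $\gamma^n=1/(n+2)$, the iterates tend to $0$, which is not stationary.

The missing hypothesis enters \cite{SFSPP} through its Lemma~6(ii), stated without proof, by which $\nabla\ft_i(\bv_i;\bullet)$ is Lipschitz with a constant $\widetilde L$ independent of $\bv_i$. That property implies A5. Indeed, $\nabla\ft_i(\bv_i;\bv)=\nabla_iU(\bv)$, so identity (\ref{eq:id}) below, with $\bv=(\bv_i,\bx_{-i})$, gives A5 with $h=\widetilde L+L$. Thus A5 excludes no case covered by the original argument.\smallskip

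\noindent\emph{Example \#2$-$The step-size bound must be strict}: The only step-sizes allowed in \cite[Th.~3(a)]{SFSPP} but not in (\ref{eq:steps}) are those with $L\limsup_n\gamma^n=2c$. Take $\cK=\mathbb R$, $U(x)=x^2/2$, $H=1$, $\tau=1/2$, and $\gamma^n=1$, so that $L\gamma^n=2c$. From $x^0=1$ the iterates alternate between the nonstationary points $\pm1$.\smallskip

\noindent\emph{Example \#3$-$A4 alone does not give a limit point}: In \cite[Th.~3(b)]{SFSPP} a limit point is said to exist under A4, but an early step can leave the compact level set. Take $\cK=\mathbb R$, $U(x)=x/(1+x^2)$, $H=1$, $\tau=3/100$, $\gamma^n=1/(n+1)$, and $x^0=-2$. The level set is $[-2,-1/2]$, and the first step lands at $2$. Since $U'<0$ on $[2,\infty)$, the iterates stay in that interval, and by Theorem~\ref{thm}(a) they have no limit point. The other conclusions of \cite[Th.~3(b)]{SFSPP} need no coercivity, by Theorem~\ref{thm}(a) and (c).

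\section{Extensions and Related Works}\label{sec:ext}

The proof uses the models only through (\ref{eq:sc}) and the bound (\ref{eq:cons}) below. It therefore applies to any differentiable models with these two properties, even if they change with $n$. Complex matrix variables are covered by treating real and imaginary parts as real variables.

The error condition in Theorem~\ref{thm} can be replaced by $\sum_n\gamma^n(\varepsilon_i^n)^2<\infty$, which is weaker when the errors are bounded. By convexity of the square, (\ref{eq:err}) remains true with $e_n$, $e_{n+1}$, and $\varepsilon^n$ squared. Summing it shows again that $e_n$ is bounded and $\sum_n\gamma^ne_n^2<\infty$. One then takes $s_n=r_n^2+e_n^2$ in Step 3 of Appendix B, and squares $\varepsilon^n$ in $b_n$.

The ingredients have the following origins. For $e=0$, Proposition~\ref{prop}(a) is \cite[Prop.~1(c)]{SFSPP}, and a bound like Proposition~\ref{prop}(b) appears in the complexity analysis of \cite{RHLP}. Following an auxiliary sequence, and regarding the true iterates as perturbed inputs to it, is the perturbed iterate viewpoint of Mania \emph{et al.} \cite{Mania}. Proving that a squared gradient norm converges by summing its upward variations is an argument of Bottou \cite{Bottou}; see also \cite[Sec.~4.3]{BCN}. Those two works treat unconstrained problems and differentiate the squared norm, which calls for extra smoothness. Here Lipschitz continuity of $R$ is enough.

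What we add is the combination of these ideas, with an auxiliary sequence that is \emph{feasible} and can thus serve as a test point in the minimum principle. This matters on unbounded sets. A descent estimate along $\{\bx^n\}$ contains the terms $\gamma^n\varepsilon_i^n\|\nabla_iU(\bx^n)\|$. In \cite{SFSPP} their summability is asserted before the iterates are known to be bounded, and the Gauss-Seidel proof uses an estimate that presupposes a bounded gradient. The later work \cite{FSS}, which also covers nonsmooth terms and selective updates, requires $\varepsilon_i^n\|\nabla_iU(\bx^n)\|=O(\gamma^n)$ and, for sequential updates, a bounded gradient. Along the auxiliary sequence these terms do not arise.

\section{Conclusion}\label{sec:con}

Convergence of decomposition by partial linearization follows from one use of the minimum principle and three summations: one for the errors, one for the objective, and one for the squared residual. The same argument serves for exact and inexact responses, constant and diminishing step-sizes, and simultaneous and sequential updates.

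\section*{Appendix}

\subsection*{A. Proof of Proposition \ref{prop}}

For $\bv,\bx\in\cK$, differentiating the model gives
\begin{align}
\nabla\ft_i(\bv_i;\bx)-\nabla_iU(\bv)={}&\sum_j\big[\nabla_if_j(\bq^j)-\nabla_if_j(\bv)\big]\nonumber\\
&+\tau_i\bH_i(\bx)(\bv_i-\bx_i),\label{eq:id}
\end{align}
where $\bq^j=(\bv_i,\bx_{-i})$ if $j\in\cC_i$ and $\bq^j=\bx$ otherwise. Since $\|\bq^j-\bv\|\le\|\bx-\bv\|$, A3 and A5 imply
\begin{equation}\label{eq:cons}
\|\nabla\ft_i(\bv_i;\bx)-\nabla_iU(\bv)\|\le(L+h)\|\bv-\bx\| .
\end{equation}
Hence $\bG(\bv)\triangleq(\nabla\ft_i(\bv_i;\bp^i))_{i=1}^I$ satisfies
\begin{equation}\label{eq:G}
\|\bG(\bv)-\nabla U(\bv)\|\le M(\|\bv-\by\|+e).
\end{equation}
Each $\bu_i$ minimizes its model, so the minimum principle gives $\bG(\bu)^T(\bv-\bu)\ge0$ for all $\bv\in\cK$.

\noindent(a): The choice $\bv=\by$ gives $\bG(\bu)^T\bd\le0$, so $\bG(\by)^T\bd\le-c\|\bd\|^2$ by (\ref{eq:sc}). Now apply (\ref{eq:G}) at $\by$.

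\noindent(b): By (\ref{eq:proj}), $\bu=P(\bu-\bG(\bu))$. Nonexpansiveness of $P$ and (\ref{eq:G}) at $\bu$ give $R(\bu)\le M(\|\bd\|+e)$. Finally, $R(\by)\le R(\bu)+(L+2)\|\bd\|$.\hfill$\square$

\subsection*{B. Proof of Theorem \ref{thm}}

Let $\bu^n\triangleq\xh(\bx^n)$, and average these exact responses:
\[
\by^0\triangleq\bx^0,\qquad\by^{n+1}\triangleq(1-\gamma^n)\by^n+\gamma^n\bu^n\in\cK .
\]
Put $\bd^n\triangleq\bu^n-\by^n$, so that $\by^{n+1}=\by^n+\gamma^n\bd^n$. Put also $e_n\triangleq\|\bx^n-\by^n\|$, $\varepsilon^n\triangleq\sum_i\varepsilon_i^n$, and $E\triangleq\sum_n\gamma^n\varepsilon^n<\infty$. For the exact scheme, $\by^n=\bx^n$ and $e_n=0$.\smallskip

\noindent\emph{Step 1: The errors.} Subtracting the recursion for $\by^n$ from (\ref{eq:alg}) gives
\begin{equation}\label{eq:err}
e_{n+1}\le(1-\gamma^n)e_n+\gamma^n\varepsilon^n .
\end{equation}
Summing, $e_{n+1}+\sum_{k\le n}\gamma^ke_k\le E$. Hence $e_n\le E$, $\sum_n\gamma^ne_n\le E$, and $\sum_n\gamma^ne_n^2\le E^2$.\smallskip

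\noindent\emph{Step 2: The objective.} By (\ref{eq:DL}) and Proposition~\ref{prop}(a),
\begin{align}
U(\by^{n+1})\le U(\by^n)&-\gamma^n\big(c-\tfrac L2\gamma^n\big)\|\bd^n\|^2\nonumber\\
&+\gamma^nMe_n\|\bd^n\| .\label{eq:desc}
\end{align}
By (\ref{eq:steps}) there are $\beta>0$ and $N$ such that $c-\frac L2\gamma^n\ge2\beta$ for $n\ge N$. For such $n$, the inequality $Me_n\|\bd^n\|\le\beta\|\bd^n\|^2+M^2e_n^2/(4\beta)$ gives
\begin{equation}\label{eq:desc2}
U(\by^{n+1})\le U(\by^n)-\beta\gamma^n\|\bd^n\|^2+\tfrac{M^2}{4\beta}\gamma^ne_n^2 .
\end{equation}
Sum over $n\ge N$. By Step 1, and because $U$ is bounded below, $\sup_nU(\by^n)<\infty$ and $\sum_n\gamma^n\|\bd^n\|^2<\infty$.\smallskip

\noindent\emph{Step 3: The residual.} Let $r_n\triangleq R(\by^n)$ and $a_n\triangleq C(\|\bd^n\|+e_n)$. Steps 1 and 2 give $\sum_n\gamma^na_n^2<\infty$. We have $r_n\le a_n$ by Proposition~\ref{prop}(b), and $r_{n+1}\le r_n+\gamma^na_n$ because $R$ is $C$-Lipschitz. Squaring, and using $\gamma^n\le1$,
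\[
r_{n+1}^2\le r_n^2+3\gamma^na_n^2 .
\]
With (\ref{eq:err}), this shows that $s_n\triangleq r_n^2+e_n$ satisfies $s_{n+1}\le s_n+b_n$, where $b_n\triangleq\gamma^n(3a_n^2+\varepsilon^n)$ is summable. So $s_n+\sum_{k\ge n}b_k$ is nonnegative and nonincreasing, and $s_n$ converges. Its limit is $0$, because $\sum_n\gamma^ns_n\le\sum_n\gamma^na_n^2+E<\infty$ while $\sum_n\gamma^n=\infty$.\smallskip

The three claims now follow.

\noindent(a): $R(\bx^n)\le r_n+Ce_n\to0$, and $R$ is continuous on the closed set $\cK$.

\noindent(b): If $U$ is coercive, $\{\by^n\}$ is bounded by Step 2, and so is $\{\bx^n\}$ since $e_n\le E$. In the other case, (\ref{eq:desc}) with $e_n=0$ keeps all iterates in the level set of A4.

\noindent(c): Here $\by^n=\bx^n$, and $\bd^n\ne\mathbf 0$ by Proposition~\ref{prop}(b). By (\ref{eq:desc2}), $U(\bx^n)$ is strictly decreasing for $n\ge N$. Any limit point $\bar\bx$ is therefore approached by iterates with $U(\bx^n)>U(\bar\bx)$.\hfill$\square$

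\subsection*{C. Proof of Theorem \ref{thm:GS}}

Follow Appendix B with $\bu^n\triangleq(\xh_i(\bp^{n,i}))_{i=1}^I$. Step 1 is unchanged. Every block of $\bp^{n,i}$ comes from $\bx^n$ or $\bx^{n+1}$, so, with $\eta_n\triangleq e_n+e_{n+1}$,
\begin{align*}
\|\bp^{n,i}-\by^n\|&\le\|\bx^n-\by^n\|+\|\bx^{n+1}-\by^n\|\\
&\le\eta_n+\gamma^n\|\bd^n\| .
\end{align*}
Step 1 gives $\eta_n\le2E$ and $\eta_n\le2e_n+\varepsilon^n$, whence $\sum_n\gamma^n\eta_n^2\le6E^2$. Apply Proposition~\ref{prop} with $e=\eta_n+\gamma^n\|\bd^n\|$. Part (a) gives (\ref{eq:desc}), and hence Step 2, with $L+2M$ and $\eta_n$ in place of $L$ and $e_n$. Part (b) gives $r_n\le a_n$ for $a_n\triangleq C(2\|\bd^n\|+\eta_n)$. With this $a_n$, Step 3 and the proofs of (a) and of the coercive case of (b) apply verbatim.\hfill$\square$

\end{document}
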